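# An exact procedure for separating quantum effects from heating in small magnetic particle systems

Claude

*Autonomous unpublished manuscript*

PACS. 75.45.+j – Macroscopic quantum phenomena in magnetic systems.
PACS. 75.50.Tt – Fine-particle systems.
PACS. 75.60.Lr – Magnetic aftereffects.

**Abstract.** We propose a relaxation procedure in which a field pulse is applied either in a cold stage followed by a warm one, or in a warm stage followed by a cold one. For independent thermally activated particles, we prove that the ratio of the two signals cannot exceed 1. This holds whatever the barrier distribution, the static biases, the initial state and the actual temperature of each particle. Temperature-independent tunneling in a weak field gives instead the ratio of the two temperatures. The procedure therefore separates tunneling from a failure of the particles to cool, which the residual memory method cannot do. For unbiased particles in weak fields, we also obtain a family of inequalities that is necessary and sufficient for an activated description to exist.

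---

Quantum tunneling of the magnetization (QTM) should make the reversal rate of a small particle level off at low temperature [1]. This can be looked for on one particle at a time [2]. In an assembly, the rates are mixed with an unknown distribution of energy barriers, so that a plateau of the magnetic viscosity proves little [3]. Sappey *et al.* [4] removed most of this difficulty with the residual memory ratio (RMR), which measures how much of the relaxation survives a brief heating. Their method was later extended to high fields and developed further [5,6]. Mamiya *et al.* studied ferritin with a temporary temperature change in the same spirit [7].

These procedures show how the rates depend on the temperature of the cryostat. They do not show whether a constant rate comes from tunneling or from particles that have stopped cooling, an objection familiar from quantum creep in superconductors [8]. The usual answer is a separate check of thermalization. One follows the paramagnetic part of the signal [4] or, in crystals of identical molecules, the nuclear Curie law [9] or the specific heat [10]. In a broad distribution, such a check does not single out the few particles whose relaxation is being measured.

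In this letter, we apply the idea of a Curie-law check to those very particles, and obtain a test that is exactly independent of the distribution and needs no sample thermometer. The first part recalls the RMR and its limits. The second describes the new procedure and proves its classical bound. The third makes the test quantitative in weak fields and shows that it is then complete. The work is theoretical, and we set $k_B=1$.

## Residual memory measurements and their limitations

In [4], the field is cut off at a temperature $xT_0$ with $x>1$, and the sample is cooled to $T_0$ after a time $t_0$. For independent particles with initial moments $m_i$, taken to be independent of $x$,

$$
M(t,x)=\sum_i m_i\,e^{-\Gamma_i(xT_0)\,t_0-\Gamma_i(T_0)\,(t-t_0)},\qquad 
\Gamma_i(T)=\tau_0^{-1}e^{-U_i/T^*(T)} . \tag{1}
$$

The effective temperature $T^*$ equals $T$ for thermal activation and saturates for QTM. The RMR is the logarithmic slope of $M(t,x)$ divided by that of $M(t,1)$.

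A first limitation is that the distribution drops out only approximately. By eq. (1), the RMR is a weighted mean of $\exp\{-t_0[\Gamma_i(xT_0)-\Gamma_i(T_0)]\}$. For purely thermal dynamics, this factor ranges from nearly 0 to 1 as $U_i$ varies. The sharp fall of the RMR with $x$ was established in [4] by computing it for several smooth distributions, singular ones being set aside.

The second limitation is more serious. Take any rates $\Gamma_i(T)<\tau_0^{-1}$. A classical particle of barrier $U_i$ has exactly the same rate if its own temperature is

$$
T_i=-\,U_i\big/\ln[\tau_0\Gamma_i(T)] . \tag{2}
$$

For the rates of eq. (1), this is simply $T_i=T^*(T)$. Tunneling and heating therefore give identical curves in every procedure that lets given initial moments decay under a temperature program. Stray heating is a practical concern, and was reported at 100 mK in the high-field RMR measurements [5]. The missing information lies in the temperature dependence of the initial moments, which eq. (1) neglects.

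## Disentangling heating from quantum dynamics

Warming a classical particle raises its rate exponentially, while its susceptibility falls only as $1/T$. A tunneling particle loses susceptibility without gaining speed. The moment acquired during a short field pulse is proportional to the product of the two, so it rises with temperature in the first case and falls in the second. The difficulty is to make this comparison on the same particles at both temperatures. We do so by exchanging the order of two stages.

Choose two temperature programs, or blocks, of equal duration $w$. The cold block $C$ is a stay at $T_0$, and the warm block $W$ is an excursion to $xT_0$. Each block ends with a rest long enough that the rates in the next one do not depend on what came before. During a block the field is $H_0\pm h(s)$, where $s$ is the time since the block began and $h(s)\ge0$ is a fixed pulse. The working field $H_0$ may be zero. A subscript denotes the sign of the pulse.

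Starting each time from the same preparation, one performs the four runs

$$
C_+W_-\,,\qquad C_-W_-\,,\qquad W_+C_-\,,\qquad W_-C_-\,.
$$

All four are followed by the same final sequence, during which the moment is read twice at the same field and temperature. Let $S$ be the first reading minus the second. We define the cold-written signal, the warm-written signal and their *exchange ratio* by

$$
S_C=S[C_+W_-]-S[C_-W_-],\qquad S_W=S[W_+C_-]-S[W_-C_-],\qquad ER=S_C/S_W . \tag{3}
$$

A simple case shows why the exchange works. Take a symmetric particle of moment $\pm\mu$ and susceptibility $\chi=\mu^2/T$, in a weak field, with constant conditions in each block. The first two blocks leave a signal $2h\chi^C(1-e^{-\Gamma^Cw})e^{-\Gamma^Ww}$ in one order, and the same expression with $C$ and $W$ exchanged in the other. Up to a common factor, the particle thus contributes

$$
\chi^C\big(e^{\Gamma^Cw}-1\big)\ \text{ to } S_C,\qquad \chi^W\big(e^{\Gamma^Ww}-1\big)\ \text{ to } S_W .
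$$

For activation, both $\Gamma$ and $\chi\Gamma\propto T^{-1}e^{-U/T}$ increase with $T$ when $U>T$. The second contribution is then the larger, for each particle separately.

We now give the complete calculation, with no restriction on the field amplitude, the bias or the time dependence of the rates. The particles are independent and have two states each. We call $+$ the state with the larger moment along the field, and $2\mu_i\ge0$ the difference between the two moments at the reading. The rates $k_+$ and $k_-$ into the two states are written

$$
\begin{aligned}
&\text{pulse } -:\quad k_+=a, && k_-=b+g,\\
&\text{pulse } +:\quad k_+=a+f, && k_-=b .
\end{aligned}
$$

Thus $f$ and $g$ are the changes caused by reversing the pulse. Suppose that, for every particle and at every time $s$,

$$
0\le a^C\le a^W,\qquad 0\le b^C\le b^W,\qquad 0\le f^C\le f^W,\qquad 0\le g^C\le g^W . \tag{4}
$$

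We show below that this condition follows from thermal activation. Our main result is that it implies, for any initial state and any final sequence,

$$
0\le S_C\le S_W,\qquad\text{that is,}\qquad ER\le1 . \tag{5}
$$

To prove it, consider one particle during the first block. Let $p$ and $q$ be its probabilities of being in state $+$ under the positive and negative pulses. They start from the same value $p_0$ and obey

$$
\dot p=(a+f)(1-p)-bp,\qquad \dot q=a(1-q)-(b+g)q .
$$

Introduce

$$
K(s)=\int_0^s(a+b+g)\,ds',\qquad z=e^Kq,\qquad v=e^K(1-q),\qquad Q=e^K(p-q).
$$

Differentiation gives

$$
\dot z=a\,e^K,\qquad \dot v=(b+g)\,e^K,\qquad \dot Q=g\,(Q+z)+f\,(v-Q), \tag{6}
$$

with $z(0)=p_0$, $v(0)=1-p_0$ and $Q(0)=0$. The last equation is linear in $Q$, with the non-negative source $gz+fv$, so $Q\ge0$.

Condition (4) gives $K^W\ge K^C$. The first two equations of (6) then give $z^W\ge z^C$ and $v^W\ge v^C$. The difference $\delta=Q^W-Q^C$ satisfies

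$$
\begin{aligned}
\dot\delta-(g^W-f^W)\,\delta={}&g^W(z^W-z^C)+f^W(v^W-v^C)\\
&+(g^W-g^C)(Q^C+z^C)+(f^W-f^C)(v^C-Q^C).
\end{aligned} \tag{7}
$$

Since $Q+z=e^Kp$ and $v-Q=e^K(1-p)$ are non-negative, so is every term on the right. Multiplying by the integrating factor and using $\delta(0)=0$, we obtain $Q^W(w)\ge Q^C(w)$.

After the first block, the two runs being subtracted have identical rates. Their difference therefore decays as $\exp[-\int(k_++k_-)\,dt]$. The second block multiplies it by $e^{-K^W(w)}$ if the first was cold, and by $e^{-K^C(w)}$ if the first was warm. The final sequence supplies a common factor $F_i=e^{-K'}(1-e^{-K''})$, where $K'$ and $K''$ are the integrated rates before and between the readings. Hence, with all quantities evaluated at $s=w$,

$$
S_X=\sum_i 2\mu_iF_i\,e^{-K_i^C-K_i^W}\,Q_i^X,\qquad X=C,W . \tag{8}
$$

The weights are non-negative and are the same in both sums, which proves eq. (5). The bound cannot be lowered, since particles that do not feel the change of block give exactly $ER=1$.

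It remains to derive condition (4). Let $k_\pm=\nu_\pm e^{-U_\pm/T_i(s)}$, where each particle has its own attempt frequencies, its own two barriers and its own temperature history. We require that $T_i^C(s)\le T_i^W(s)$ and that $T_i$ not depend on the sign of the pulse. Thermal lags, hot spots and heating by the pulse itself are all allowed.

We also require that reversing the pulse from $-$ to $+$ does not raise $U_+$ or lower $U_-$. This is so whenever the moment along the field at the saddle point lies between its values in the two wells. The rates $a$ and $b$ increase with temperature. If $U_+$ goes from $U''$ down to $U'$, then

$$
f=\nu_+\int_{U'}^{U''}\frac{e^{-U/T}}{T}\,dU,\qquad 
\frac{\partial}{\partial T}\,\frac{e^{-U/T}}{T}=\frac{U-T}{T^3}\,e^{-U/T}, \tag{9}
$$

and likewise for $g$. Condition (4) thus holds as soon as the barriers exceed $T_i^W$.

Lower barriers are harmless, because the warm block erases what was written on them. Suppose that $W$ contains a plateau of duration $t_p$ at its highest temperature, and that the pulses shift the barriers by at most $\lambda$ times that temperature. A particle with a barrier below $T_i^W$ at some instant then has $K_i^W\ge\nu_{\min}t_pe^{-1-\lambda}$. It contributes at most $2\mu_ie^{-K_i^W}$ to $S_C$, and a non-negative amount to $S_W$. With $M_s=\sum_i\mu_i$, the bound for an entirely arbitrary barrier distribution is therefore

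$$
S_C\le S_W+2M_s\exp\big(-\nu_{\min}t_p\,e^{-1-\lambda}\big). \tag{10}
$$

For $\nu_{\min}=10^8\ \mathrm{s^{-1}}$, $t_p=1$ s and $\lambda=10$, the exponential is below $e^{-1600}$.

The Arrhenius form is not essential. For a symmetric particle of any orientation at $H_0=0$, let $k(T)$ be the rate towards the state favored by the pulse. Detailed balance gives

$$
a=b=k\,e^{-2\mu h/T},\qquad f=g=k\,\big(1-e^{-2\mu h/T}\big).
$$

Since $T(1-e^{-2\mu h/T})$ increases with $T$, condition (4) holds whenever $k/T$ is non-decreasing. This leaves ample room for temperature-dependent barriers and prefactors, because a slow activated process has $d\ln k/d\ln T$ of order 25. Moreover, condition (4) is linear in the rates. It is preserved when several channels act in parallel, including flips caused by stray noise that is the same in all blocks.

Consider now symmetric particles that tunnel with a temperature-independent rate $\Gamma=k_++k_-$, and obey detailed balance at the cryostat temperature. Apply the pulse while the temperature is steady. All kinetic factors are then the same in the two blocks, and each particle contributes to $S_C$ and $S_W$ in the ratio

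$$
\frac{\tanh(\mu_ih/T_0)}{\tanh(\mu_ih/xT_0)}>1 . \tag{11}
$$

In a weak field this gives $ER=x$, whatever the distribution of rates and moments. In a mixed sample with $ER>1$, the particles that satisfy (4) supply at most $S_W$ to $S_C$, provided that the others have $f,g\ge0$. At least a fraction $1-1/ER$ of the cold-written signal must then come from non-activated particles.

## Measuring temperatures and barriers with the relaxing particles

The threshold $ER=1$ involves no parameter, but it only detects rates that grow more slowly than $T$. A finer test is available for the situation of eq. (1): unbiased particles, $H_0=0$, and temperature steps short compared with $w$. We work to first order in $h$, with the pulse filling the block. The temperatures $T_i^C\le T_i^W$ remain unknown.

Let $S_{XY}$ be the signal written in block $X$ and lost during block $Y$. It is measured with the sequence $X_\pm\,\bar X\,\bar Y\,Y$, where the bar denotes the other block, by reading the moment at the start and end of $Y$. The signals $S_{CC}$ and $S_{WC}$ are instances of $S_C$ and $S_W$.

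Set $\alpha_i=e^{-\Gamma_i^Cw}$ and $\gamma_i=e^{-\Gamma_i^Ww}$. Inserting an extra block in the middle of the sequence multiplies a particle's signal by $\alpha$ or $\gamma$. Subtracting runs with and without that block multiplies it by $1-\alpha$ or $1-\gamma$. We may thus apply to all four signals any filter

$$
\Phi=\alpha^j(1-\alpha)^{j'}\gamma^l(1-\gamma)^{l'},
$$

with non-negative integer exponents. Multiplying the factors of the successive blocks, we find

$$
S_{WC}=\sum_i\omega_i,\quad S_{CW}=\sum_i\omega_ic_i,\quad S_{WW}=\sum_i\omega_iR_i,\quad S_{CC}=\sum_i\omega_i\frac{c_i}{R_i}, \tag{12}
$$

where

$$
\omega_i=2h\chi_i^W\alpha_i\gamma_i(1-\alpha_i)(1-\gamma_i)\Phi_i,\qquad 
c_i=\frac{T_i^W}{T_i^C},\qquad 
R_i=\frac{e^{\Gamma_i^Ww}-1}{e^{\Gamma_i^Cw}-1}.
$$

It follows that

$$
\Theta\equiv S_{CW}/S_{WC}=\langle T_i^W/T_i^C\rangle , \tag{13}
$$

the mean being taken with the weights $\omega_i$. This is a thermometer made of the slowly relaxing particles themselves, and it is valid for any rate law. It rests on the same symmetry between writing and erasing as Thellier's reciprocity law in rock magnetism [11].

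For activated particles, $\Gamma_i=\nu_ie^{-U_i/T_i}$. With $u_i=U_i/T_i^W$, the ratio of the rates is

$$
r_i=\Gamma_i^W/\Gamma_i^C=e^{u_i(c_i-1)} .
$$

Also $R_i\ge r_i$, because $(e^y-1)/y$ increases with $y$. If all $u_i\ge L$, Jensen's inequality gives $\ln\langle R\rangle\ge\langle\ln R\rangle\ge L\langle c-1\rangle$, or

$$
\ln\frac{S_{WW}}{S_{WC}}\ \ge\ L\left(\frac{S_{CW}}{S_{WC}}-1\right). \tag{14}
$$

Equality is approached by identical particles with $u_i=L$ and short blocks.

Low barriers again remove themselves. Particles with $u_i<L$ still have $\ln R_i\ge0$, and they contribute at most $\eta=2M_s\exp(-\nu_{\min}we^{-L})$ to $S_{CW}$. Equation (14) therefore holds for any distribution once $S_{CW}$ is replaced by $S_{CW}-\eta$. For $\nu_{\min}=10^8\ \mathrm{s^{-1}}$, $w=200$ s and $L=20$, one has $\eta<10^{-17}M_s$.

Up to this correction, when $\Theta>1$ the measured number

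$$
u^*=\frac{\ln(S_{WW}/S_{WC})}{\Theta-1}
$$

is at least 20 for every such activated assembly. Temperature-independent tunneling gives $u^*=0$. A rate proportional to $T^n$ gives $u^*=n\ln x/(x-1)<n$ for short blocks. If the thermometer is trusted, so that $\Theta=x$, eq. (14) becomes a rigorous counterpart of the fall of the RMR: at $x=1.2$, the ratio $S_{WC}/S_{WW}$ is below 2%. The table compares three basic situations.

| Dynamics between $T_0$ and $xT_0$ | RMR from eq. (1) | $\Theta$ | $ER$ |
|---|---|---|---|
| Activated ($u_i\ge L$), following the cryostat | small for smooth distributions | $x$ | $\le xe^{-L(x-1)}$ |
| Activated, at a temperature that does not change | 1 | 1 | 1 |
| Temperature-independent tunneling | 1 | $x$ | $x$ |

The signals are not small. For tunneling particles distributed uniformly in $\ln\Gamma$, the ordinary viscosity is $S_0=h\,d\chi^C/d\ln\Gamma$. With no filter,

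$$
S_{CC}=2S_0\int_0^\infty(1-e^{-y})^2e^{-2y}\,\frac{dy}{y}=2S_0\ln\frac98\simeq0.24\,S_0 .
$$

An activated background that follows the cryostat hardly affects $ER$. Its contributions to both $S_{CC}$ and $S_{WC}$ contain the factor $\gamma(1-\alpha)\le1/(er)$, which is exponentially small in $u(x-1)$.

The inequalities (14) are also sufficient. Consider any finite assembly of independent unbiased particles, each obeying detailed balance at its own temperature, with a positive rate that is an arbitrary function of that temperature. Suppose that eq. (14) holds for every $w$ and every filter. Then there is an Arrhenius assembly, with all $u_i\ge L$, that has exactly the same linear response to every sequence of fields and of cold and warm stays.

To see this, group together the particles that share the same pair $(\Gamma^C,\Gamma^W)$. The moment of a group obeys $\dot m=-\Gamma(m-\chi H)$, so only its total susceptibilities matter. Call their ratio $c=\chi^C/\chi^W\ge1$.

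Fix $w$ and one group, located at $(\alpha_0,\gamma_0)$. As in the Bernstein solution of the moment problem [12], consider the function

$$
\alpha^{\alpha_0}(1-\alpha)^{1-\alpha_0}\,\gamma^{\gamma_0}(1-\gamma)^{1-\gamma_0},
$$

which has a strict maximum at that point. It is larger for the chosen group than for any of the finitely many others, and remains so when the exponents are replaced by nearby rational numbers. Suitable high powers of it are then allowed filters, for which the chosen group dominates the sums (12). In this limit, eq. (14) gives $\ln R\ge L(c-1)$ for that group. Letting $w\to0$ gives $\ln r\ge L(c-1)$.

If $c>1$, replace the group by Arrhenius particles with

$$
T^W/T^C=c,\qquad U/T^W=\frac{\ln r}{c-1}\ge L ,
$$

and choose their prefactor and total squared moment to match $\Gamma^W$ and $\chi^W$. Then $\Gamma^C$ and $\chi^C$ are matched as well. If $c=1$, no member of the group changes temperature, so $r=1$ and any $U/T^W\ge L$ will do. This completes the proof. No other linear-response measurement at these two settings can therefore exclude activation with $u_i\ge L$ when the family (14) does not. In practice, noise will limit the order of the filters.

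The written signal also measures $T^*(T)$ in the model (1), where only a qualitative shape was proposed in [4]. Let $m_i\ge0$ be the moments left by a pulse, at the instant of a step from $xT_0$ to $T_0$. The signal and its first two derivatives just before the step give $A_n=\sum_im_i(\Gamma_i^W)^n$ for $n=0,1,2$. Its slope just after the step gives $B=\sum_im_i\Gamma_i^C$.

With $\varepsilon=T^*(xT_0)/T^*(T_0)-1$, eq. (1) reads $\Gamma^C=\Gamma^W(\tau_0\Gamma^W)^\varepsilon$. Thus $B/A_1$ is the mean of $(\tau_0\Gamma^W)^\varepsilon$ with the weights $m_i\Gamma_i^W$. For $0\le\varepsilon\le1$, the power-mean inequality places it between $(\tau_0A_1/A_0)^\varepsilon$ and $(\tau_0A_2/A_1)^\varepsilon$. For any distribution, then,

$$
\frac{\ln(A_1/B)}{\ln(A_0/\tau_0A_1)}\ \le\ \varepsilon\ \le\ \frac{\ln(A_1/B)}{\ln(A_1/\tau_0A_2)} . \tag{15}
$$

For a distribution uniform in $\ln\Gamma$ and a short pulse applied a time $t$ earlier at $xT_0$, the denominators are $\ln(t/\tau_0)$ and $\ln(t/2\tau_0)$. They differ by less than 3% when $t/\tau_0=10^{12}$.

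To conclude, exchanging the order of a cold and a warm stage replaces the approximate distribution independence of the RMR by an exact inequality, and removes the ambiguity between tunneling and heating. Three limits should be kept in mind. The particles must be independent two-state objects, so static dipolar fields are covered but collective dynamics is not. A violation excludes activation over barriers without identifying the mechanism that replaces it. Conversely, tunneling particles that are themselves hot, or strongly biased, need not produce a violation. The measurements of [4] do not include the exchanged runs, so we draw no conclusion about that sample. The runs require only the usual field and temperature controls, and the same bound applies to vortices or domain walls whenever they hop independently between pairs of pinning sites.

\*\*\*
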